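\documentclass[reqno,oneside]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tod}{\overset{\mathrm d}{\longrightarrow}}
\newcommand{\tofdd}{\overset{\mathrm{f.d.d.}}{\longrightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the Erd\H{o}s--Kac law for intermediate iterates of Euler's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of distinct prime factors of the $k$th iterate of Euler's function, evaluated at a random integer up to $x$, is known to be asymptotically normal when $k$ is fixed. Call the iterate intermediate if $k=k(x)\to\infty$ and $k=o(\log\log x)$. We prove a multidimensional central limit theorem for all intermediate iterates, and show that normality is lost when $k$ is a small positive multiple of $\log\log x$. The limit theorem also holds for shifted primes, for the iterates of Carmichael's function, and for the sizes of the intermediate levels of the Pratt tree of a random prime. All results are unconditional. The proof carries over to the primes the principle of root dominance from the theory of nested occupancy schemes.
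\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi_k$ and $\lambda_k$ be the $k$-fold iterates of Euler's function $\varphi$ and Carmichael's function $\lambda$, and let $\omega(n)$ be the number of distinct prime factors of $n$. The letters $p$ and $q$ always denote primes, $x$ tends to infinity, and $t:=\log\log x$. We consider a random integer $\n$ drawn according to one of two models:
\begin{itemize}
\item[(I)] $\n$ is uniformly distributed on the positive integers up to $x$;
\item[(II)] $\n+1$ is uniformly distributed on the primes up to $x$.
\end{itemize}
Bassily, K\'atai and Wijsmuller \cite{BKW} proved that in both models, for each \emph{fixed} $k$,
\begin{equation}\label{bkw}
\frac{\omega(\varphi_k(\n))-t^{k+1}/(k+1)!}{t^{k+1/2}/(k!\sqrt{2k+1})}~\tod~\mathcal N(0,1).
\end{equation}
In model (I) the case $k=0$ is the Erd\H{o}s--Kac theorem \cite{EK}, and the case $k=1$ was treated by Erd\H{o}s and Pomerance \cite{EP}. Variants, again for fixed $k$, can be found in \cite{DK}. The subject of this paper is how many iterations the Gaussian law survives.

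Growing $k$ were considered by Erd\H{o}s, Granville, Pomerance and Spiro \cite{EGPS}, who found the normal order of $\varphi_k(n)/\varphi_{k+1}(n)$ for $k\le t^{o(1)}$. That ratio tolerates the loss of factors exponential in $k$ in the underlying prime counts, whereas $\omega(\varphi_k(n))$ does not. To our knowledge, neither the limit law nor the normal order of $\omega(\varphi_k(n))$ has been determined for any explicit unbounded $k=k(x)$.

The problem is one about trees. A \emph{chain with $j$ links} is a sequence of primes $(p_0,\ldots,p_j)$ such that $p_{i+1}\mid p_i-1$ for $i<j$. The chains starting at $p$ are the vertices of the \emph{Pratt tree} of $p$. Let $N_k(n)$ be the number of chains with $k$ links and $p_0\mid n$, and let $K_k(n)$ be the number of distinct primes in which these chains end. Thus $N_k(p-1)$ is the size of level $k+1$ of the Pratt tree of $p$. Since $p\mid m$ implies $p-1\mid\lambda(m)$, and since $\lambda_k(n)\mid\varphi_k(n)$,
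\begin{equation}\label{lower}
K_k(n)\le\omega(\lambda_k(n))\le\omega(\varphi_k(n)).
\end{equation}
Conversely, a prime factor of $\varphi(m)$ divides either $m$ or $p-1$ for some $p\mid m$. Hence every prime factor of $\varphi_k(n)$ ends a chain with at most $k$ links and $p_0\mid n$.

Ford, Konyagin and Luca \cite{FKL} modelled the Pratt tree by the branching random walk generated by uniform stick-breaking, and conjectured that its height is typically about $et$. Accordingly, we call level $k$ \emph{early} if $k$ is fixed, \emph{late} if $k$ is of order $t$, and \emph{intermediate} if
\begin{equation}\label{range}
k=k(x)\to\infty\qquad\text{and}\qquad\theta:=k/t\to0.
\end{equation}

For nested occupancy schemes generated by stick-breaking, intermediate levels were analyzed by Buraczewski, Dovgay and Iksanov \cite{BDI} and by Iksanov, Marynych and Samoilenko \cite{IMS}, in ranges corresponding to $k=o(t^{1/3})$ and $k=o(t^{1/2})$. The key idea there is \emph{root dominance}. One replaces the number of occupied boxes by the size of a generation, and then replaces each subtree of the root by its mean, at a cost controlled by a recursion for variances. What remains is a weighted sum over the first generation, and it carries all the fluctuations. In \cite{IMS} the range is enlarged by centering at the exact mean rather than at its leading term. We follow this plan, and establish root dominance for $\omega(\varphi_k(\n))$ in the whole range \eqref{range}.

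The main obstacle is that the Bombieri--Vinogradov theorem says nothing about the prime factors of $p-1$ beyond $\sqrt p$. (A recent preprint \cite{OAI} establishes the Poisson--Dirichlet law for the sizes of these factors. That is a statement about one generation, and we do not use it.) The resulting relative uncertainty of $O(\theta)$ per generation accumulates to a factor $\exp(O(k^2/t))$, while the fluctuations have relative size only $\theta^{1/2}$. We therefore do not try to evaluate the mean. We show instead that the generating polynomial of the level means has no zeros in a sector, with an approximately linear logarithm there. This determines all the ratios of means that are needed. The argument also applies to signed counts of chains, and so it lets us compare two means, neither of which we can compute. This is how we pass from chains to distinct primes.

Extracting a profile from a generating function by Cauchy's formula is a classical device, see \cite{Selberg} in number theory and \cite{Biggins,CDJ} for random trees. Asymptotics of the mean profile at growing levels in the probabilistic setting are studied in \cite{BIM}. Our limit process is that of \cite{BDI,IMS}, and it appeared earlier for random recursive trees \cite{IK}.

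\section{Main results}

The symbols $\tod$ and $\tofdd$ stand for convergence in distribution and convergence of finite-dimensional distributions as $x\to\infty$. We write $X=o_\Prob(c)$ if $X/c\to0$ in probability. Let $\kappa_d:=1/d$ in model (I) and $\kappa_d:=1/\varphi(d)$ in model (II), and put
$$
\mu_k:=\frac1x\sum_{n\le x}\omega(\varphi_k(n)),\qquad
Z_k:=\sum_{p\le x}\Big(\frac{\log p}{\log x}\Big)^{k/t}\big(\one_{\{p\mid\n\}}-\kappa_p\big).
$$
The variable $Z_k$ involves only the prime factors of $\n$ itself.

\begin{thm}\label{main}
Let $k$ satisfy \eqref{range}. In both models,
\begin{equation}\label{root}
\frac{\omega(\varphi_k(\n))}{\mu_k}=1+\theta Z_k+o_\Prob(\theta^{1/2})
\end{equation}
and, with $B$ a standard Brownian motion,
\begin{equation}\label{fdd}
\bigg(\frac1{u\,\theta^{1/2}}\Big(\frac{\omega(\varphi_{\lfloor ku\rfloor}(\n))}{\mu_{\lfloor ku\rfloor}}-1\Big)\bigg)_{u>0}~\tofdd~\bigg(\int_0^\infty e^{-uy}\,\dd B(y)\bigg)_{u>0}.
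\end{equation}
In particular,
\begin{equation}\label{clt}
\frac{\omega(\varphi_k(\n))-\mu_k}{\mu_k\sqrt{k/(2\log\log x)}}~\tod~\mathcal N(0,1).
\end{equation}
These relations remain true, with the same $\mu_k$, if $\omega\circ\varphi_k$ is replaced by $\omega\circ\lambda_k$ or by $K_k$.
\end{thm}

\begin{thm}\label{pratt}
Let $k$ satisfy \eqref{range}. In both models, relations \eqref{root}--\eqref{clt} hold with $N_k$ in place of $\omega\circ\varphi_k$ and $x^{-1}\sum_{n\le x}N_k(n)$ in place of $\mu_k$.
\end{thm}

\begin{rem}
In model (II), Theorem \ref{pratt} is a central limit theorem for the profile of the Pratt tree. As in \cite{IMS}, both theorems are centered at a mean value. The next result gives the size of $\mu_k$, and shows that the range \eqref{range} cannot be enlarged to $k\le\varepsilon t$ for any $\varepsilon>0$. We obtain a centering in closed form only for $k=o(t^{1/3})$.
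\end{rem}

\begin{prop}\label{sharp}
The following statements hold in both models.
\begin{itemize}
\item[(a)] Under \eqref{range}, $\mu_k=\dfrac{t^{k+1}}{(k+1)!}\exp\big(O(k^2/t)+o(1)\big)$. In particular, if $k\to\infty$ and $k=o(t^{1/2})$, then $(k+1)!\,\omega(\varphi_k(\n))/t^{k+1}\to1$ in probability.
\item[(b)] If $k\to\infty$ and $k=o(t^{1/3})$, then \eqref{bkw} holds.
\item[(c)] There is $\alpha_0>0$ with the following property. If $k/t\to\alpha\in(0,\alpha_0)$, then there are no numbers $A_x$ and $C_x>0$ such that $(\omega(\varphi_k(\n))-A_x)/C_x\tod\mathcal N(0,1)$.
\end{itemize}
\end{prop}

\section{Limit theorems for prime chains}

We work on the doubly logarithmic scale. Split the primes into the blocks
$$
\cP_0:=\{p:\log\log p\le1\},\qquad\cP_i:=\{p:i<\log\log p\le i+1\},\quad i\ge1.
$$
For a complex-valued function $g$ on the primes put
$$
\langle g\rangle_i:=\sum_{p\in\cP_i}\frac{g(p)}{p-1},\qquad\|g\|_i:=\langle|g|^2\rangle_i^{1/2},\qquad S_i(g):=\sum_{l<i}\langle g\rangle_l,\qquad Tg(p):=\sum_{q\mid p-1}g(q).
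$$
By Mertens' theorem $\beta_i:=\langle1\rangle_i=1+O(e^{-i})$, so that $|\langle g\rangle_i|\ll\|g\|_i$.

Let $I_d$ be the indicator of the primes $p\equiv1\pmod d$. We call a prime $q$ \emph{regular} if
\begin{equation}\label{regular}
\langle I_q\rangle_i\le C_0/q\quad\text{for all }i\ge0.
\end{equation}
By Lemma \ref{hooley} in the Appendix, the absolute constant $C_0\ge1$ can be fixed so that
\begin{equation}\label{rare}
\sum_{q\in\cP_i,\ q\text{ irregular}}\frac1{q-1}\ll e^{-10i},\qquad i\ge0.
\end{equation}

Until the proof of Proposition \ref{sharp}(c), $k$ satisfies \eqref{range} and all estimates are meant for sufficiently large $x$. If $f_j(p)$ is the number of chains with $j$ links starting at $p$, then decomposition at the first link gives $f_{j+1}=Tf_j$. We shall need several perturbations of this sequence, and the following definition covers them all.

Let $(f_j)_{j\ge0}$ be real functions on the primes, possibly depending on $x$, such that
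$$
G_z(p):=\sum_{j\ge0}f_j(p)z^j
$$
is a polynomial in $z$ for each $p$. The family $(f_j)$ is \emph{admissible} if there are an integer $b=b(x)$ with $\log(1/\theta)\le b\le2\log t$ and a number $\eta=\eta(x)\to0$ such that
\begin{itemize}
\item[(A1)] $\sum_j|f_j(p)|\le e^{3\max(i,b)}$ for all $i\ge0$ and $p\in\cP_i$;
\item[(A2)] $f_0(p)=1$ and $f_{j+1}(p)=Tf_j(p)$ for all $j\ge0$ and all regular $p\in\bigcup_{i\ge b}\cP_i$;
\item[(A3)] $\theta\sum_{i<b}\|G_z\|_i\le\eta$ for $|z|\le4\theta$.
\end{itemize}
The functions $f_j$ may take negative values. With $\tau:=\lceil t\rceil$, put
$$
V_j:=S_\tau(f_{j-1})\quad(j\ge1),\qquad w(p):=\Big(\frac{\log p}{\log x}\Big)^\theta.
$$

The first of the next two theorems says that the contribution of the subtree of $p$ is essentially determined by the size of $p$. The second draws the probabilistic conclusion.

\begin{thm}\label{subtree}
For every admissible family,
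\begin{equation}\label{means}
V_k=\frac{t^k}{k!}\exp\big(O(k\theta)+o(1)\big),\qquad V_{k+1}\sim\frac{V_k}\theta,\qquad\sum_{j=1}^k|V_j|\ll V_k.
\end{equation}
In particular, $V_k$ and $V_{k+1}$ are positive for large $x$. Moreover,
\begin{equation}\label{shape}
\max_{i<\tau}\|f_k\|_i\ll V_k,\qquad\sum_{i<\tau}\|f_k/V_k-w\|_i^2=o(1/\theta).
\end{equation}
\end{thm}

\begin{thm}\label{first}
For an admissible family put $F(n):=\sum_{p\mid n}f_k(p)$. In both models,
\begin{equation}\label{linear}
\frac{F(\n)}{V_{k+1}}=1+\theta Z_k+o_\Prob(\theta^{1/2}),\qquad\frac1x\sum_{n\le x}F(n)=V_{k+1}\big(1+o(\theta^{1/2})\big),
\end{equation}
and
\begin{equation}\label{noise}
\big(\theta^{1/2}Z_{\lfloor ku\rfloor}\big)_{u>0}~\tofdd~\Big(\int_0^\infty e^{-uy}\,\dd B(y)\Big)_{u>0}.
\end{equation}
\end{thm}

Section \ref{sec:aux} contains the estimates on which everything else rests. Theorems \ref{subtree} and \ref{first} are proved in Sections \ref{sec:subtree} and \ref{sec:first}, and the main results are derived from them in Sections \ref{sec:main} and \ref{sec:sharp}. The Appendix, which is independent of the other proofs, establishes \eqref{rare}.

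\section{Auxiliary tools}\label{sec:aux}

We use the following classical results, see \cite[Chapters 6, 7 and 17]{IwK} and \cite[Theorem 2.2]{HR}. As usual, $\pi(y;d,1)$ counts the primes $p\le y$ with $p\equiv1\pmod d$.
\begin{itemize}
\item[(BV)] For each $A>0$, $\sum_{d\le y^{1/3}}|\pi(y;d,1)-\pi(y)/\varphi(d)|\ll_Ay(\log y)^{-A}$.
\item[(BT)] For $y>d$, $\pi(y;d,1)\le2y/(\varphi(d)\log(y/d))$.
\item[(LS)] With $\sum^*$ denoting summation over primitive characters,
$$
\sum_{d\le D}\frac d{\varphi(d)}\sideset{}{^*}\sum_{\chi\bmod d}\Big|\sum_{M<m\le2M}a_m\chi(m)\Big|^2\ll(D^2+M)\sum_{M<m\le2M}|a_m|^2.
$$
\item[(S1)] Let $X\ge0$ and $D\ge2$. If a finite sequence of integers has $X/d+r_d$ terms divisible by $d$, then at most $O(X/\log D)+\sum_d|r_d|$ of its terms are primes exceeding $D$. The sum is over squarefree $d\le D$.
\item[(S2)] If $h_p\le h$ residue classes are removed modulo each $p\le X^{1/2}$, then $O_h\big(X\prod_{p\le X^{1/2}}(1-h_p/p)\big)$ integers remain in an interval of length $X\ge2$.
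\end{itemize}

Our first lemma is an arithmetic substitute for the bounds on the mean and the variance of one generation used in \cite{IMS}.

\begin{lemma}\label{onestep}
Let $i\ge0$ and suppose that $|g|\le9e^{3i}$ on $\cP_0\cup\dots\cup\cP_i$. Then
\begin{align}
|\langle Tg\rangle_i-\beta_iS_i(g)|&\ll\max_{\max(i-2,0)\le l\le i}\|g\|_l+e^{-i},\label{mean1}\\
\|Tg-S_i(g)\|_i&\ll\Big(\sum_{l\le i}\|g\|_l^2\Big)^{1/2}+e^{-i}.\label{var1}
\end{align}
\end{lemma}

\begin{proof}
For $i\le2$ the left-hand sides are bounded, so let $i\ge3$. Let $g'$ be the restriction of $g$ to the blocks with $l\le i-3$, and $g''$ its restriction to the blocks with $i-2\le l\le i$. On $\cP_i$ we have $Tg=Tg'+Tg''$.

By (BV) and partial summation,
$$
\sum_{d\le\exp(e^i/3)}\Big|\langle I_d\rangle_i-\frac{\beta_i}{\varphi(d)}\Big|\ll_Ae^{-Ai}.
$$
A product of two primes from the support of $g'$ is at most $\exp(2e^{i-2})<\exp(e^i/3)$. We can therefore expand the first and second moments of $Tg'-S_i(g')=\sum_qg'(q)(I_q-1/(q-1))$ and take $A$ large, which gives
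\begin{align*}
\langle Tg'\rangle_i&=\beta_iS_i(g')+O(e^{-i}),\\
\|Tg'-S_i(g')\|_i^2&=\beta_i\sum_q\frac{|g'(q)|^2}{q-1}\Big(1-\frac1{q-1}\Big)+O(e^{-2i}).
\end{align*}

For $p\in\cP_i$, the number $p-1$ has fewer than $e^3<21$ prime factors in the support of $g''$. Hence
$$
\|Tg''\|_i^2\le21\sum_q|g''(q)|^2\langle I_q\rangle_i.
$$
By \eqref{regular}, the regular $q$ contribute $O(\sum_{l=i-2}^i\|g\|_l^2)$. For irregular $q$ we use the trivial bound $\langle I_q\rangle_i\le\sum_{m\le\exp(e^{i+1})}1/(mq)\ll e^i/q$. By \eqref{rare} they contribute $O(e^{6i}e^ie^{-10i})$. Finally, $|S_i(g'')|\ll\|g\|_{i-2}+\|g\|_{i-1}$. Adding the estimates for $g'$ and $g''$ proves both claims.
\end{proof}

Now fix an admissible family. For $i\ge b$ put
$$
U_i(z):=1+zS_i(G_z),\qquad M_i(z):=\max_{b\le l\le i}|U_l(z)|\,e^{|z|(i-l)/4}.
$$
Thus $U_\tau(z)=1+\sum_{j\ge1}V_jz^j$, and
\begin{equation}\label{monotone}
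|U_l(z)|\le M_l(z)\le e^{-|z|(i-l)/4}M_i(z),\qquad b\le l\le i.
\end{equation}
The next lemma is the recursion for variances, carried out for all generations at once.

\begin{lemma}\label{recursion}
Uniformly in $i\ge b$ and $\theta/4\le|z|\le4\theta$,
\begin{align}
\|G_z-U_i(z)\|_i&\ll(\eta+\theta^{1/2})M_i(z),\label{var2}\\
|U_{i+1}(z)-e^zU_i(z)|&\ll\big(\theta^2+\eta\theta\one_{\{i\le b+1\}}\big)M_i(z).\label{mean2}
\end{align}
\end{lemma}

\begin{proof}
We suppress $z$ in the notation. By (A3), $U_b=1+O(\eta)$, so that $M_i\ge1/2$. Also $e^{-i}\le\theta$ for $i\ge b$, and by (A1) Lemma \ref{onestep} applies to $G$.

The function $R:=G-1-zTG$ vanishes at the regular primes of $\cP_i$ by (A2), and is $O(e^{4i})$ on $\cP_i$ by (A1). In view of \eqref{rare}, $\|R\|_i\ll e^{-i}\le\theta$. On $\cP_i$ we have
\begin{equation}\label{decomp}
G-U_i=z\big(TG-S_i(G)\big)+R.
\end{equation}

We show by induction on $i\ge b$ that $\|G\|_i\le2M_i$. If this holds for all $l$ with $b\le l<i$, then \eqref{monotone} gives $\sum_{b\le l<i}\|G\|_l^2\ll M_i^2/\theta$. From \eqref{decomp}, \eqref{var1} and (A3) we obtain
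$$
\|G-U_i\|_i\ll\eta+\theta^{1/2}M_i+\theta\|G\|_i
$$
with an absolute implied constant. On the other hand, $\|G\|_i\le(1+O(\theta))M_i+\|G-U_i\|_i$. Once $\eta$ and $\theta$ are smaller than an absolute constant, these two inequalities imply $\|G\|_i\le2M_i$. This closes the induction and proves \eqref{var2}.

Applying $\langle\cdot\rangle_i$ to \eqref{decomp} and using \eqref{mean1}, we find that
$$
\langle G\rangle_i=\beta_iU_i+O\Big(\theta\max_{i-2\le l\le i}\|G\|_l+\theta\Big)=U_i+O\big(\theta M_i+\eta\one_{\{i\le b+1\}}\big).
$$
Since $U_{i+1}=U_i+z\langle G\rangle_i$ and $e^z=1+z+O(\theta^2)$, this gives \eqref{mean2}.
\end{proof}

Put $\tau_0:=\tau-b=t+O(\log t)$ and $\mathcal D:=\{z:\theta/4<|z|<4\theta,\ |\arg z|<\pi/3\}$.

\begin{lemma}\label{sector}
Uniformly in $i\ge b$ and $\theta/4\le|z|\le4\theta$,
\begin{equation}\label{upper}
M_i(z)\ll\exp\Big((i-b)\big(\max(\operatorname{Re}z,|z|/4)+O(\theta^2)\big)\Big).
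\end{equation}
For $z\in\mathcal D$ we have $M_i(z)=|U_i(z)|>0$ for all $i\ge b$, and
\begin{equation}\label{ratio}
U_{i+1}(z)/U_i(z)=\exp(z+O(\theta^2)),\qquad i\ge b+2.
\end{equation}
Furthermore, $U_\tau(z)=\exp(\tau_0z+\psi(z))$ on $\mathcal D$, where $\psi$ is holomorphic, is real for real $z$, and satisfies $\psi(z)\ll\eta+k\theta$.
\end{lemma}

\begin{proof}
Inequality \eqref{upper} follows from \eqref{mean2} and the identity $M_{i+1}=\max(e^{|z|/4}M_i,|U_{i+1}|)$.

Let $z\in\mathcal D$, so that $\operatorname{Re}z\ge|z|/2$. If $M_i=|U_i|$, which is the case for $i=b$, then \eqref{mean2} yields
$$
e^{-z}U_{i+1}/U_i=1+O\big(\theta^2+\eta\theta\one_{\{i\le b+1\}}\big).
$$
The error is $o(|z|)$. Hence $|U_{i+1}|\ge e^{|z|/4}|U_i|$ and $M_{i+1}=|U_{i+1}|$. By induction this holds for all $i\ge b$, and \eqref{ratio} follows. It remains to take
$$
\psi:=\log U_b+\sum_{i=b}^{\tau-1}\log(e^{-z}U_{i+1}/U_i)
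$$
with principal logarithms, and to note that $\tau_0\theta^2\ll k\theta$.
\end{proof}

The last lemma collects what we need to know about $\n$.

\begin{lemma}\label{model}
The following statements hold in both models.
\begin{itemize}
\item[(a)] $\Prob\{d\mid\n\}\ll d^{-1}\log x$ for all $d\ge1$.
\item[(b)] If $g=g_x\ge0$ and $\sum_{p\le x}g(p)/p\to0$, then $\sum_{p\mid\n}g(p)\to0$ in probability.
\item[(c)] Let $(\xi_p)$ be independent Bernoulli variables with means $\kappa_p$. If $g=g_x$ is real and $g(p)\ll(\log x)^3$ for $p\le x$, then for each fixed integer $r\ge1$,
$$
\E\Big(\sum_{p\le x^\theta}g(p)(\one_{\{p\mid\n\}}-\kappa_p)\Big)^r=\E\Big(\sum_{p\le x^\theta}g(p)(\xi_p-\kappa_p)\Big)^r+o(1).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) There are at most $x/d$ positive multiples of $d$ up to $x$, and $\pi(x)\gg x/\log x$.

(b) In model (I) this is Markov's inequality. In model (II) fix $\varepsilon\in(0,1/2)$. For $p\le x^{1-\varepsilon}$, (BT) gives $\Prob\{p\mid\n\}\ll1/(\varepsilon p)$, so Markov's inequality disposes of these primes. If $\n$ has a larger prime factor $p$, then $\n=mp$ with $m<x^\varepsilon$, and both $p$ and $mp+1$ are prime. By (S2) this has probability
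$$
\ll\frac1{\pi(x)}\sum_{m<x^\varepsilon}\frac x{\varphi(m)(\log x)^2}\ll\varepsilon+\frac1{\log x}.
$$
Now let $x\to\infty$ and then $\varepsilon\to0$.

(c) For each $A$ we have $\sum_{d\le x^{1/3}}|\Prob\{d\mid\n\}-\kappa_d|\ll_A(\log x)^{-A}$, trivially in model (I) and by (BV) in model (II). After expansion, the difference of the two moments is a linear combination of the numbers $\Prob\{d\mid\n\}-\kappa_d$ with $d\le x^{r\theta}\le x^{1/3}$. Its coefficients are $O_r((\log x)^{4r})$, so it suffices to take $A>4r$.
\end{proof}

\section{Proof of Theorem \ref{subtree}}\label{sec:subtree}

We first choose a circle of integration and find the means. The same circle then serves for all the blocks.

\smallskip\noindent{\sc Step 1}. Put $\delta:=\theta+\eta/k$, so that $\delta\to0$ and $\psi\ll\delta k$ on $\mathcal D$. By Cauchy's estimates, $z\psi'(z)$ and $z^2\psi''(z)$ are $O(\delta k)$ for $\theta/2\le|z|\le2\theta$ and $|\arg z|\le\pi/4$. The intermediate value theorem provides a real $\rho$ with
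$$
\tau_0\rho+\rho\psi'(\rho)=k,\qquad\rho=\frac k{\tau_0}(1+O(\delta))\sim\theta.
$$
In the rest of this section $z=\rho e^{\ii s}$ with $|s|\le\pi$. For $|s|\le\pi/4$, Taylor's formula for $s\mapsto\psi(\rho e^{\ii s})$ gives
\begin{equation}\label{saddle}
\frac{U_\tau(z)e^{-\ii ks}}{U_\tau(\rho)}=\exp\big(k(e^{\ii s}-1-\ii s)+O(\delta ks^2)\big),
\end{equation}
and $M_\tau(z)=|U_\tau(z)|$. For $|s|\ge\pi/4$, \eqref{upper} gives $M_\tau(z)\ll\exp((2^{-1/2}+o(1))k)$, while $U_\tau(\rho)=\exp((1+o(1))k)$. Consequently,
\begin{equation}\label{gauss}
M_\tau(z)\ll U_\tau(\rho)\,e^{-ks^2/40},\qquad|s|\le\pi.
\end{equation}
With $W:=U_\tau(\rho)\rho^{-k}(2\pi k)^{-1/2}>0$, this implies
\begin{equation}\label{integrals}
\rho^{-k}\int_{-\pi}^\pi M_\tau(z)\,\dd s\ll W,\qquad\rho^{-k}\int_{-\pi}^\pi|s|M_\tau(z)\,\dd s=o(W).
\end{equation}

By Cauchy's formula, $V_j=(2\pi)^{-1}\int_{-\pi}^\pi U_\tau(z)z^{-j}\,\dd s$. Hence $|V_j|\ll\rho^{k-j}W$ uniformly in $j$. Substituting $s=v/\sqrt k$ and using \eqref{saddle}, \eqref{gauss} and dominated convergence, we get $V_k\sim W$ and $V_{k+1}\sim W/\rho$. This proves the second and third relations in \eqref{means}. Further, by Stirling's formula,
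$$
\log W=\tau_0\rho+\psi(\rho)-k\log\rho-\tfrac12\log(2\pi k)=\log\frac{\tau_0^k}{k!}+O(\delta k)+o(1).
$$
Here $\delta k=k\theta+o(1)$, and $k\log(\tau_0/t)\ll k(\log t)/t\le k\theta+(\log t)^2/t$. The first relation in \eqref{means} follows.

That relation shows that $V_k\ge\theta^{-k}$ for large $x$. Since $j\mapsto(t/j)^j$ increases for $j\le t/e$, and $k\to\infty$, we have
\begin{equation}\label{large}
e^k+t^7=o(V_k).
\end{equation}

\smallskip\noindent{\sc Step 2}. For $b\le i<\tau$ let $v_i$ be the coefficient of $z^k$ in $U_i(z)$. Then
$$
f_k(p)-v_i=\frac1{2\pi}\int_{-\pi}^\pi\big(G_z(p)-U_i(z)\big)z^{-k}\,\dd s.
$$
Minkowski's inequality, together with \eqref{var2}, \eqref{monotone} and \eqref{integrals}, yields
\begin{equation}\label{coeff}
\|f_k-v_i\|_i\ll(\eta+\theta^{1/2})V_ke^{-\rho(\tau-i)/4},\qquad|v_i|\ll V_ke^{-\rho(\tau-i)/4}.
\end{equation}
For the remaining blocks, (A1) and \eqref{large} give $\sum_{i<b}\|f_k\|_i\ll bt^6=o(V_k)$. This proves the first part of \eqref{shape}.

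Fix $Y>0$ and let $\tau-Y/\theta\le i<\tau$. Such $i$ exceed $b+2$, because $1/\theta=o(t)$. For $|s|\le\pi/4$, \eqref{ratio} gives $U_i(z)=U_\tau(z)\exp(-(\tau-i)z+O(Y\theta))$. Therefore, uniformly in $i$ and $s$,
$$
|U_i(z)-e^{-\theta(\tau-i)}U_\tau(z)|\ll_Y(|s|+o(1))M_\tau(z).
$$
By \eqref{monotone} the same bound holds for $|s|\ge\pi/4$. Now \eqref{integrals} shows that $v_i/V_k=e^{-\theta(\tau-i)}+o(1)$.

On every block $\cP_i$ we have $w=e^{-\theta(\tau-i)}(1+O(\theta))$. In view of \eqref{coeff}, the blocks with $i\ge\tau-Y/\theta$ contribute $o(1/\theta)$ to the sum in \eqref{shape}, and the other blocks contribute $O(e^{-Y/3}/\theta)+o(1)$. Since $Y$ is arbitrary, the second part of \eqref{shape} follows. \qed

\section{Proof of Theorem \ref{first}}\label{sec:first}

For a function $g$ on the primes write $\Sigma(g):=\sum_{p\le x^\theta}g(p)(\one_{\{p\mid\n\}}-\kappa_p)$. The primes in $(x^\theta,\exp(e^\tau)]$ lie in $O(\log(1/\theta))$ blocks. By \eqref{shape},
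\begin{equation}\label{top}
\sum_{x^\theta<p\le\exp(e^\tau)}\frac{1+|f_k(p)|/V_k}{p-1}\ll\log(1/\theta)=o(\theta^{-1/2}).
\end{equation}

We begin with \eqref{noise}. Fix real $\alpha_1,\ldots,\alpha_m$ and positive $u_1,\ldots,u_m$, and put
$$
g(p):=\sum_{h=1}^m\alpha_h\Big(\frac{\log p}{\log x}\Big)^{\lfloor ku_h\rfloor/t}.
$$
By \eqref{top} and Lemma \ref{model}(b), $\sum_h\alpha_hZ_{\lfloor ku_h\rfloor}=\Sigma(g)+o_\Prob(\theta^{-1/2})$. Mertens' theorem gives, locally uniformly in $c>0$,
$$
\theta\sum_{p\le x^\theta}\frac1p\Big(\frac{\log p}{\log x}\Big)^{c\theta}=\theta\int_{\log(1/\theta)}^te^{-c\theta y}\,\dd y+O(\theta)\to\frac1c.
$$
Hence the variance of $\theta^{1/2}\sum_{p\le x^\theta}g(p)(\xi_p-\kappa_p)$ tends to $\sum_{h,h'}\alpha_h\alpha_{h'}/(u_h+u_{h'})$, and its cumulants of each order $r\ge3$ are $O(\theta^{r/2-1})$. The limiting variance is that of $\sum_h\alpha_h\int_0^\infty e^{-u_hy}\,\dd B(y)$. Lemma \ref{model}(c), the method of moments and the Cram\'er--Wold device prove \eqref{noise}.

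We turn to \eqref{linear}. By (A1), $|f_k(p)|\le\max(t^6,(\log p)^3)$, so that $\sum_p|f_k(p)|/p^2\ll t^6=o(V_k)$ by \eqref{large}. Together with \eqref{top}, this shows that in both models
\begin{equation}\label{center}
\sum_{p\le x^\theta}f_k(p)\kappa_p=V_{k+1}+o(\theta^{-1/2}V_k).
\end{equation}
From \eqref{top}, \eqref{center} and Lemma \ref{model}(b) we obtain
$$
\frac{F(\n)-V_{k+1}}{V_k}=\Sigma(f_k/V_k)+o_\Prob(\theta^{-1/2})=Z_k+\Sigma(f_k/V_k-w)+o_\Prob(\theta^{-1/2}).
$$
By Lemma \ref{model}(c) with $r=2$ and \eqref{shape}, $\E\,\Sigma(f_k/V_k-w)^2=o(1/\theta)$. Since $V_k/V_{k+1}\sim\theta$ and $\theta^{1/2}Z_k$ is tight, the first part of \eqref{linear} follows.

Finally, $x^{-1}\sum_{n\le x}F(n)=x^{-1}\sum_{p\le x}f_k(p)\lfloor x/p\rfloor$. The primes $p>x^\theta$ contribute $o(\theta^{-1/2}V_k)$ by \eqref{top}. For the other primes, removing the integer part costs $O(x^{\theta-1}(\log x)^3)$ in total. An application of \eqref{center} with $\kappa_p=1/p$ gives the second part of \eqref{linear}. \qed

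\section{Proofs of Theorems \ref{main} and \ref{pratt}}\label{sec:main}

For an integer $a\ge0$ let $f^{(a)}_j(p)$ be the number of chains with $j$ links which start at $p$ and have all their members in $\bigcup_{i\ge a}\cP_i$. Let $G^{(a)}_z$ be the corresponding polynomial. By induction on $p$, the Pratt tree of $p$ has at most $2\log p/\log2-1$ vertices, as noted in \cite{FKL}. Thus
\begin{equation}\label{trivial}
\sum_jf^{(a)}_j(p)\le3\log p\le9e^i,\qquad p\in\cP_i.
\end{equation}

We claim that, whenever $0<b-a\ll\log(1/\theta)$,
\begin{equation}\label{window}
\sum_{i<b}\|G_z^{(a)}\|_i\ll\log(1/\theta),\qquad|z|\le4\theta.
\end{equation}
Indeed, $G_z^{(a)}$ vanishes on the blocks with $i<a$ and equals $1+zTG_z^{(a)}$ on the others. By \eqref{trivial} and \eqref{var1}, the quantity $\Lambda:=\max_{i<b}\|G_z^{(a)}\|_i$ satisfies $\Lambda\ll1+\theta(b-a)\Lambda$. Since $\theta(b-a)\to0$, we get $\Lambda\ll1$, which proves \eqref{window}.

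\begin{proof}[Proof of Theorem \ref{pratt}]
By \eqref{trivial} and \eqref{window}, the family $(f^{(0)}_j)$ is admissible with $b=\lceil\log(1/\theta)\rceil$. For this family $F=N_k$, so \eqref{linear} gives the analogue of \eqref{root}. Applying it with $\lfloor ku\rfloor$ in place of $k$ for finitely many $u$, and using \eqref{noise}, we obtain the analogue of \eqref{fdd}. The case $u=1$ is the analogue of \eqref{clt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $a:=\lfloor\log k\rfloor$ and $b:=\lceil\log(7t)\rceil$, so that $b-a=\log(1/\theta)+O(1)$. Let $f_j^+:=f_j^{(a)}$. Let $f_j^-(p)$ be the number of chains with $j$ links which start at $p$ and consist of regular primes from $\bigcup_{i\ge b}\cP_i$. Then $0\le f_j^-\le f_j^+$. We attach the same superscripts to $V_j$ and $F$, and put
$$
\Delta(p):=\sum_{j=0}^kf_j^+(p)-f_k^-(p)\ge0.
$$
Let $\mathcal C$ be the set of $n\le x$ for which two different chains counted by $F^-(n)$ end in the same prime.

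A prime factor of $\varphi_k(n)$ which exceeds $e^k\ge\exp(e^a)$ ends a chain counted by $f_j^+(p)$ for some $j\le k$ and $p\mid n$. Combining this with \eqref{lower}, we get for $n\le x$
\begin{equation}\label{sandwich}
F^-(n)\one_{\{n\notin\mathcal C\}}\le K_k(n)\le\omega(\lambda_k(n))\le\omega(\varphi_k(n))\le F^-(n)+\sum_{p\mid n}\Delta(p)+e^k.
\end{equation}
We show that the two ends of \eqref{sandwich} are close to each other.

\smallskip\noindent{\sc Step 1}. For real $\zeta=\zeta(x)$ with $|\zeta|\le\theta^{-2/3}$ consider the family
$$
f_j^\zeta:=f_j^-+\zeta(f_j^+-f_j^-).
$$
Since $|f_j^\zeta|\le\theta^{-2/3}f_j^+\le tf_j^+$, condition (A1) follows from \eqref{trivial}. Condition (A2) holds for $(f_j^-)$ and for $(f_j^+)$, and hence for their affine combinations. On the blocks with $i<b$ we have $f_j^\zeta=\zeta f_j^+$, so \eqref{window} gives (A3) with $\eta\ll\theta^{1/3}\log(1/\theta)$. Thus the family is admissible.

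Take $\zeta=-\theta^{-2/3}$. By Theorem \ref{subtree} the corresponding number $V_{k+1}$, which equals $V_{k+1}^--\theta^{-2/3}(V_{k+1}^+-V_{k+1}^-)$, is positive. Therefore
$$
0\le V_{k+1}^+-V_{k+1}^-\le\theta^{2/3}V_{k+1}^-.
$$
The same theorem with $\zeta=1$ gives $\sum_{j=1}^kV_j^+\ll\theta V_{k+1}^+$. Consequently,
\begin{equation}\label{gap}
\sum_{p\le x}\frac{\Delta(p)}p\le\sum_{j=1}^{k+1}V_j^+-V_{k+1}^-\ll\theta^{2/3}V_{k+1}^-=o(\theta^{1/2}V_{k+1}^-).
\end{equation}

\smallskip\noindent{\sc Step 2}. We estimate $\Prob\{\n\in\mathcal C\}$. Write $L:=\log x=e^t$. For a regular prime $q$ let $H(q)$ be the sum of $1/p_0$ over all chains $(p_0,\ldots,p_j)$ of regular primes with $0\le j\le k$, $p_0\le x$ and $p_j=q$. A chain is decreasing, so the blocks containing $p_0,\ldots,p_{j-1}$ can be chosen in at most $\binom{\tau+j}j\le2^{\tau+j}$ ways. With the blocks fixed, we sum over $p_0,p_1,\ldots,p_{j-1}$ in this order and use \eqref{regular} each time. Since $k=o(t)$, this gives
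$$
H(q)\le\frac1q\sum_{j=0}^k2^{\tau+j}C_0^j\le\frac Lq.
$$

Suppose that $(p_0,\ldots,p_k)$ and $(p_0',\ldots,p_k')$ are different chains counted by $F^-(\n)$, with $p_k=p_k'=q$. Then $q>\exp(e^b)\ge L^7$. Let $h$ be the first index with $p_h\ne p_h'$. Fix the two tails $(p_h,\ldots,p_k)$ and $(p_h',\ldots,p_k')$, and put $d:=p_hp_h'$.

If $h=0$, then $d\mid\n$, which has probability $O(L/d)$ by Lemma \ref{model}(a). If $h\ge1$, then $\n$ is divisible by the first member of a chain of regular primes which has at most $k$ links and ends in a prime $p_{h-1}\equiv1\pmod d$. This has probability
$$
\ll L\sum_{\substack{p\le x\text{ regular}\\ d\mid p-1}}H(p)\le L^2\sum_{m\le x}\frac1{md}\ll\frac{L^3}d.
$$
For a given $q$, the sum of $1/d$ over all pairs of tails is at most $H(q)^2$. Hence
\begin{equation}\label{collision}
\Prob\{\n\in\mathcal C\}\ll L^3\sum_{q>L^7}\frac{L^2}{q^2}\ll L^{-2}.
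\end{equation}

\smallskip\noindent{\sc Step 3}. By \eqref{large}, \eqref{gap}, \eqref{collision} and Lemma \ref{model}(b), each of the three middle terms of \eqref{sandwich}, evaluated at $\n$, equals $F^-(\n)+o_\Prob(\theta^{1/2}V_{k+1}^-)$.

Next we average \eqref{sandwich} over $n\le x$. Since $F^-(n)\le3L$ by \eqref{trivial}, the set $\mathcal C$ affects the average by $O(1/L)$. Using \eqref{gap}, \eqref{large} and the second part of \eqref{linear} for the family with $\zeta=0$, we obtain
\begin{equation}\label{mu}
\mu_k=V_{k+1}^-\big(1+o(\theta^{1/2})\big).
\end{equation}
The first part of \eqref{linear} now yields \eqref{root} for all three functions. As in the proof of Theorem \ref{pratt}, relations \eqref{fdd} and \eqref{clt} follow from \eqref{root} and \eqref{noise}.
\end{proof}

\section{Proof of Proposition \ref{sharp}}\label{sec:sharp}

Part (a) follows from \eqref{mu}, \eqref{means} and \eqref{clt}.

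For part (b) we use the family $(f_j^-)$, for which $U_b=1$ and we may take $\eta=0$. The assumption $k=o(t^{1/3})$ means that $k\theta=o(\theta^{1/2})$. On the circle $|z|=(k+1)/\tau_0$, estimates \eqref{mean2} and \eqref{upper} give
$$
|U_\tau(z)-e^{\tau_0z}|=\Big|\sum_{i=b}^{\tau-1}e^{(\tau-1-i)z}\big(U_{i+1}(z)-e^zU_i(z)\big)\Big|\ll k\theta\exp\big(\tau_0\max(\operatorname{Re}z,|z|/4)\big).
$$
The mean value of the last exponential over the circle is $O(e^k/\sqrt k)$. By the formulae of Cauchy and Stirling,
$$
V_{k+1}^-=\frac{\tau_0^{k+1}}{(k+1)!}\big(1+O(k\theta)\big)=\frac{t^{k+1}}{(k+1)!}\big(1+O(k\theta+\theta\log t)\big).
$$
The relative error is $o(\theta^{1/2})$, so by \eqref{mu} the centering in \eqref{clt} may be replaced by $t^{k+1}/(k+1)!$. Since also $\mu_k\sqrt{\theta/2}\sim t^{k+1/2}/(k!\sqrt{2k+1})$, we arrive at \eqref{bkw}.

For part (c), let $X_{x,k}$ be the left-hand side of \eqref{clt}. There is $\alpha_0>0$ such that
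\begin{equation}\label{spread}
\min\big(\Prob\{X_{x,k}>1\},\Prob\{X_{x,k}<-1\}\big)\ge1/10\qquad\text{whenever }1/\alpha_0\le k\le\alpha_0t.
\end{equation}
Otherwise the inequality would fail along a sequence of pairs $(x,k)$ with $k\to\infty$ and $k/t\to0$. This contradicts \eqref{clt}, because a standard normal variable exceeds $1$ with probability greater than $0.15$.

Now let $k/t\to\alpha\in(0,\alpha_0)$, and suppose that $(\omega(\varphi_k(\n))-A_x)/C_x\tod\mathcal N(0,1)$. Since $\omega\ge0$, we must have $A_x/C_x\to\infty$, and hence $\omega(\varphi_k(\n))/A_x\to1$ in probability. But by \eqref{spread}, $\omega(\varphi_k(\n))/\mu_k$ exceeds $1+\sqrt\alpha/2$ with probability at least $1/10$ for large $x$, and is below $1-\sqrt\alpha/2$ with probability at least $1/10$. This is a contradiction. \qed

\section{Appendix}

It remains to prove that irregular primes are rare. This is a Brun--Titchmarsh inequality for almost all moduli. The idea of improving that inequality by averaging over the modulus is due to Hooley \cite{Hooley}. We give a proof of the form used above, which includes the smallest values of $(p-1)/q$.

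\begin{lemma}\label{hooley}
If $C_0$ in \eqref{regular} is a sufficiently large absolute constant, then \eqref{rare} holds.
\end{lemma}

\begin{proof}
By (BT) and partial summation, the primes $p>q^2$ contribute $O(1/q)$ to $\langle I_q\rangle_i$, uniformly in $q$ and $i$. The other primes contribute at most $J(q)/q$, where
$$
J(q):=\sum_{m\le q,\ mq+1\text{ prime}}\frac1m.
$$
Let $Q$ be large and, in this proof only, write $L:=\log Q$. The block $\cP_i$ is covered by $O(e^i)$ intervals $(Q,2Q]$ with $L\asymp e^i$. It therefore suffices to show that $J(q)$ is bounded by an absolute constant for all but $O(QL^{-11})$ primes $q\in(Q,2Q]$. We split the sum at $M_0:=\exp(\sqrt L)$.

\smallskip\noindent{\sc Step 1}. Put $h:=23$. Suppose that the terms with $m\le M_0$ contribute at least $h$ to $J(q)$. Each term is at most $1$, so
$$
\sum\frac1{m_1\cdots m_h}\ge h!\ge1,
$$
where the sum is over ordered tuples of distinct $m_1,\ldots,m_h\le M_0$ for which all the numbers $m_jq+1$ are prime.

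For a given tuple put $E:=\prod_jm_j\prod_{j<l}|m_j-m_l|$. Modulo each prime $p\le Q^{1/2}$ not dividing $E$, the primality conditions exclude $h$ residue classes for $q$. By (S2) they hold for $O(QL^{-h}(E/\varphi(E))^h)$ integers $q\in(Q,2Q]$, and $E/\varphi(E)\ll\log L$. Summing over the tuples with weights $1/(m_1\cdots m_h)$, we see that the number of $q$ under consideration is
$$
\ll Q(L^{-1/2}\log L)^{23}\ll QL^{-11}.
$$

\smallskip\noindent{\sc Step 2}. Let $M$ be a power of $2$ with $M_0/2\le M\le2Q$, and let $\mathcal S$ be any set of primes in $(Q,2Q]$. For squarefree $d\le Q^{1/4}$ put
$$
r_d:=\#\{(q,m):q\in\mathcal S,\ M<m\le2M,\ d\mid mq+1\}-|\mathcal S|M/d.
$$
We detect the congruence by Dirichlet characters modulo $d$, noting that every $q\in\mathcal S$ is coprime to $d$. The principal character gives $|\mathcal S|M/d+O(Q2^{\omega(d)}/\varphi(d))$. Any other character has a conductor $d_2>1$, where $d=d_1d_2$. Hence
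$$
\sum_d|r_d|\ll QL^2+\sum_{d_1\le Q}\frac1{\varphi(d_1)}\sum_{1<d_2\le Q^{1/4}}\frac1{\varphi(d_2)}\sideset{}{^*}\sum_{\chi\bmod d_2}\Big|\sum_{q\in\mathcal S}\chi(q)\Big|\,\Big|\sum_{\substack{M<m\le2M\\(m,d_1)=1}}\chi(m)\Big|.
$$
By M\"obius inversion the sum over $m$ has modulus at most $2^{\omega(d_1)}d_2$. So the terms with $d_2\le M^{1/4}$ contribute $O(2^{\omega(d_1)}QM^{1/2})$ to the sum over $d_2$. For $M^{1/4}\le D\le Q^{1/4}$, the Cauchy--Schwarz inequality and (LS) bound the contribution of $D<d_2\le2D$ by
$$
\ll D^{-1}\big((D^2+Q)Q\big)^{1/2}\big((D^2+M)M\big)^{1/2}\ll QM^{3/4}.
$$
Altogether, $\sum_d|r_d|\ll QM^{3/4}L^2$. By (S1), the number of pairs $(q,m)$ for which $mq+1$ is prime is at most
$$
C_1|\mathcal S|M/L+O(QM^{3/4}L^2),
$$
where $C_1>0$ is an absolute constant.

Now let $\mathcal S$ consist of those $q$ for which $mq+1$ is prime for more than $2C_1M/L$ values $m\in(M,2M]$. The last bound shows that $|\mathcal S|\ll QM^{-1/4}L^3$. There are $O(L)$ values of $M$, all at least $M_0/2$, so the union of these sets has $O(QL^{-11})$ elements. For $q$ outside the union, each interval $(M,2M]$ contributes at most $2C_1/L$ to $J(q)$. The terms with $m>M_0$ therefore contribute $O(1)$, which together with Step 1 proves the lemma.
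\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BKW} N.~L. Bassily, I. K\'atai and M. Wijsmuller, \textit{Number of prime divisors of $\varphi_k(n)$, where $\varphi_k$ is the $k$-fold iterate of $\varphi$}. J. Number Theory \textbf{65} (1997), 226--239.

\bibitem{Biggins} J.~D. Biggins, \textit{Uniform convergence of martingales in the branching random walk}. Ann. Probab. \textbf{20} (1992), 137--151.

\bibitem{BDI} D. Buraczewski, B. Dovgay and A. Iksanov, \textit{On intermediate levels of nested occupancy scheme in random environment generated by stick-breaking I}. Electron. J. Probab. \textbf{25} (2020), paper no. 123.

\bibitem{BIM} D. Buraczewski, A. Iksanov and A. Marynych, \textit{Convolution powers of unbounded measures on the positive half-line}. arXiv:2404.04955.

\bibitem{CDJ} B. Chauvin, M. Drmota and J. Jabbour-Hattab, \textit{The profile of binary search trees}. Ann. Appl. Probab. \textbf{11} (2001), 1042--1062.

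\bibitem{DK} J.-M. De Koninck and I. K\'atai, \textit{On the distribution of the number of prime factors of the $k$-fold iterate of various arithmetic functions}. Ann. Univ. Sci. Budapest. Sect. Comput. \textbf{46} (2017).

\bibitem{EGPS} P. Erd\H{o}s, A. Granville, C. Pomerance and C. Spiro, \textit{On the normal behavior of the iterates of some arithmetic functions}. In: Analytic number theory, Progr. Math. \textbf{85}, Birkh\"auser, 1990, 165--204.

\bibitem{EK} P. Erd\H{o}s and M. Kac, \textit{The Gaussian law of errors in the theory of additive number theoretic functions}. Amer. J. Math. \textbf{62} (1940), 738--742.

\bibitem{EP} P. Erd\H{o}s and C. Pomerance, \textit{On the normal number of prime factors of $\varphi(n)$}. Rocky Mountain J. Math. \textbf{15} (1985), 343--352.

\bibitem{FKL} K. Ford, S.~V. Konyagin and F. Luca, \textit{Prime chains and Pratt trees}. Geom. Funct. Anal. \textbf{20} (2010), 1231--1258.

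\bibitem{HR} H. Halberstam and H.-E. Richert, \textit{Sieve methods}. Academic Press, 1974.

\bibitem{Hooley} C. Hooley, \textit{On the Brun--Titchmarsh theorem}. J. Reine Angew. Math. \textbf{255} (1972), 60--79; part II, Proc. London Math. Soc. (3) \textbf{30} (1975), 114--128.

\bibitem{IK} A. Iksanov and Z. Kabluchko, \textit{Weak convergence of the number of vertices at intermediate levels of random recursive trees}. J. Appl. Probab. \textbf{55} (2018), 1131--1142.

\bibitem{IMS} A. Iksanov, A. Marynych and I. Samoilenko, \textit{On intermediate levels of nested occupancy scheme in random environment generated by stick-breaking II}. arXiv:2011.12231.

\bibitem{IwK} H. Iwaniec and E. Kowalski, \textit{Analytic number theory}. American Mathematical Society, 2004.

\bibitem{OAI} OpenAI, \textit{The Poisson--Dirichlet law for prime predecessors}. Preprint, 2026, available at github.com/openai/math.

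\bibitem{Selberg} A. Selberg, \textit{Note on a paper by L.~G. Sathe}. J. Indian Math. Soc. \textbf{18} (1954), 83--87.

\end{thebibliography}
\end{document}
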